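# The null model of the Marvel Universe has sub-Poisson links, whatever its degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberich, Miro-Julia and Rosselló compared the Marvel Universe with the projection of a random bipartite graph with the same degrees, using asymptotic formulas that neglect repeated collaborations. We analyze this null model at finite size and for arbitrary degree sequences. We prove that the number of books shared by two characters is ultra-log-concave and is a sum of independent variables with values in {0, 1, 2}. Its tails therefore obey the Poisson bounds, and it is close to normal whenever its variance is large. For any fixed group of characters we obtain a zero-free region, concentration and a central limit theorem, all uniformly in the degrees. From the published Marvel counts alone, we reject the null model with a proved $p$-value below $10^{-68}$ and show that its expected clustering coefficient exceeds $0.022$.

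## 1 Introduction

A collaboration network comes from a record of who took part in what: actors in films, scientists in papers, characters in comic books. Some of its structure is forced by how prolific each person is and how large each cast is. To isolate the rest, one compares the network with a null model in which these numbers are kept and everything else is random.

Alberich, Miro-Julia and Rosselló [1] made this comparison for the Marvel Universe, whose weights and communities were later studied by Gleiser [2]. They concluded that the network is not random, and that its clustering coefficient is small but about twice that of the null model. Their null values came from the formulas of Newman, Strogatz and Watts [3], in which two people almost never collaborate twice. This is a poor assumption when one character appears in an eighth of all books, and the formulas give no measure of significance.

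The same null model is now the benchmark for deciding which links of a projection are significant. It is known there as the *fixed degree sequence model*, and the basic quantity is the *weight* of a pair, that is, its number of collaborations. Neal, Domagalski and Sagan [4] describe the null distribution of this weight as unknown. Catalano and Mantegna [5] still estimate it by simulation, with a number of samples inversely proportional to the significance level. Fu, Qin and Wang [6] have proved that the usual swap chain mixes in polynomial time for all degrees, which justifies sampling but does not describe the distribution.

Rigorous results on weights have required special degrees. There are tail bounds for regular digraphs [7] and biregular bipartite graphs [8], and a local limit theorem for dense regular graphs [9]. Enumeration and switching methods give edge probabilities when the degrees are nearly equal, or small enough compared with the number of edges [10, 11].

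What can be proved with no assumption on the degrees? In this paper we show that the weight of every pair is ultra-log-concave and that its generating function has no zero in the open right half-plane (Theorem 1). Sharp Poisson bounds and an explicit normal approximation follow. Theorems 2 and 3 give the corresponding results for groups of any fixed size. To our knowledge these are the first results of their kind that hold for every pair of degree sequences. We then return to the two conclusions of [1]. The first becomes a theorem with an explicit $p$-value, while the second has to be revised.

Our tool is the theory of stable polynomials [12, 13], which has been used to count matrices with given margins in [14, 15]. Lemmas 1–3 are standard consequences of that theory. We also borrow the passage from a palindromic polynomial to its $\gamma$-polynomial [16], the encoding of local weights by the roots of a polynomial [17], the use of sectors and of the Schwarz lemma [18], and the route from zeros to normality [19, 20]. The new steps are those that keep log-concavity and zero-freeness when the degrees of the selected characters are also fixed.

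## 2 The Marvel Universe network and its null model

Suppose there are $n$ characters and $m$ books. Character $u$ appears in $d_u\ge1$ books and book $b$ has $s_b\ge1$ characters. We write $L=\sum_u d_u=\sum_b s_b$ and $\Delta=\max_u d_u$.

The *null model* is a matrix $A=(A_{ub})$ chosen uniformly among the 0–1 matrices with row sums $d_u$ and column sums $s_b$. Our only assumption is that such a matrix exists. We put
$$
X_{uv}=\sum_b A_{ub}A_{vb},\qquad \mu_{uv}=\mathbb E X_{uv},\qquad p_{ub}=\mathbb E A_{ub}.
$$
Distinct characters $u,v$ are linked when $X_{uv}>0$. With the Marvel degrees, this is the exact-degree form of the model called MU-R in [1].

Table 1 lists all the data we use. We take them as published and have not recomputed anything from the database.

**Table 1.** Counts reported in [1].

| Quantity | Value |
|---|---|
| Characters, $n$ | 6 486 |
| Books, $m$ | 12 942 |
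| Appearances, $L$ | 96 662 |
| Appearances of Spider-Man, $\Delta$ | 1 625 |
| Collaborations, $\sum_b\binom{s_b}{2}$ | 569 770 |
| Books shared by the Thing and the Human Torch | 744 |

In particular, $\sum_b s_b^2=2\cdot569\,770+96\,662=1\,236\,202$.

## 3 Analysis of the null model

### 3.1 The bipartite graph

Let $H=\{z:\operatorname{Re}z>0\}$. A polynomial is *stable* if it does not vanish when all its variables lie in $H$. We write $[z^j]P$ for a coefficient of $P$, and $e_j$ for the elementary symmetric polynomials.

**Lemma 1.** *Let $W\subseteq\mathbb C^r$ be open and connected, and let the polynomial $P(w,z)$ have no zero in $W\times H$. Then each $[z^j]P$ is either identically zero or has no zero in $W$.*

*Proof.* For fixed $w$, the quotient $\partial_zP/P$ is a sum of terms $1/(z-\zeta)$ with $\zeta\notin H$. Its real part is therefore nonnegative on $W\times H$. By the open mapping theorem, the quotient is constant or has positive real part everywhere. Hence $\partial_zP$ is identically zero or has no zero in $W\times H$. Iterate, let $z\to0$ in $\partial_z^jP$, and apply Hurwitz's theorem. ∎

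Applied to $\prod_{i=1}^r(z+x_i)$, the lemma shows that $e_j(x_1,\dots,x_r)$ is stable for $0\le j\le r$. Notice also that if $F(x,y)$ is homogeneous and stable, then all roots of $F(x,1)$ lie in $(-\infty,0]$, because every other complex number is a quotient of two elements of $H$.

Now select $k$ characters, relabelled as $K=\{1,\dots,k\}$, and put $D=d_1+\dots+d_k$. For $\alpha\in\{0,\dots,k\}^m$, let $R(\alpha)$ count the ways to fill the other rows with row sums $d_u$ and column sums $s_b-\alpha_b$. This number vanishes unless $\sum_b\alpha_b=D$.

**Lemma 2.** *The polynomial*
$$
Q(y)=\sum_\alpha R(\alpha)\prod_b e_{\alpha_b}(y_{b1},\dots,y_{bk})
$$
*is homogeneous of degree $D$ and stable. This remains true if each filling is counted with weight $\prod_{u>k,\,b}\lambda_{ub}^{A_{ub}}$, for any numbers $\lambda_{ub}>0$.*

*Proof.* The polynomial $Q$ is the coefficient of $\prod_{u>k}x_u^{d_u}$ in the stable polynomial
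$$
\prod_b e_{s_b}(y_{b1},\dots,y_{bk},\lambda_{k+1,b}x_{k+1},\dots,\lambda_{nb}x_n).
$$
It is nonzero because the margins are feasible. Apply Lemma 1 to each $x_u$ in turn. ∎

**Lemma 3.** *The number of appearances of a character $v$ in a fixed set of books is distributed as a sum of $d_v$ independent, possibly constant, Bernoulli variables. For $u\ne v$, the variable $A_{ub}+A_{vb}$ is distributed as a sum of two such variables.*

*Proof.* Take $K=\{v\}$ in Lemma 2, and put $y_{b1}=x$ on the given set and $y_{b1}=y$ elsewhere. The result is homogeneous and stable. So the generating function of the count, which has degree at most $d_v$, has only real nonpositive roots. For the second claim, exchange characters and books. ∎

### 3.2 The weight of a link

Once the books of $u$ are known, Lemma 3 describes $X_{uv}$. The difficulty is that the unconditional law is a mixture of these conditional laws, and mixing can destroy both log-concavity and concentration. We avoid conditioning by treating the two characters together.

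**Theorem 1.** *For all feasible degree sequences and all $u\ne v$, the weight $X=X_{uv}$ has the following properties.*

*(a) It is ultra-log-concave: the sequence $j!\,\mathbb P(X=j)$ is log-concave with no internal zeros.*

*(b) $\mathbb E\,t^X\ne0$ whenever $\operatorname{Re}t\ge0$ and $t\neq0$.*

*Proof.* Let the characters be 1 and 2, with $d_1\le d_2$, and put $D=d_1+d_2$ and $\nu=\lfloor D/2\rfloor$. Let $g_j$ be the sum of $R(\alpha)$ over those $\alpha\in\{0,1,2\}^m$ with exactly $j$ entries equal to 2. A contributing $\alpha$ has $D-2j$ entries equal to 1, and character 1 must take $d_1-j$ of these books. So the number of matrices with $X=j$ is
$$
N_j=g_j\binom{D-2j}{d_1-j},\qquad 0\le j\le d_1. \tag{1}
$$

We first locate the roots of $g(z)=\sum_{j=0}^{\nu}g_jz^j$. Putting $y_{b1}=x$ and $y_{b2}=y$ in Lemma 2 shows that
$$
G(x,y)=\sum_{j=0}^{\nu}g_j(xy)^j(x+y)^{D-2j}
$$
is stable. Suppose $g(z)=0$ with $z\neq0$, and choose $x$ with $x=z(1+x)^2$. Then $x\ne-1$ and $G(x,1)=(1+x)^Dg(z)=0$. Hence $x\le0$, and so $z<0$. It follows that
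$$
g(z)=g_r\,z^r\prod_{i=1}^{q}(1+\beta_iz),\qquad g_r>0,\quad\beta_i>0,\quad r+q\le\nu. \tag{2}
$$
Moreover $r\le d_1$, since some $N_j$ is positive.

(a) By (2) and Newton's inequalities, $g_j\,j!\,(\nu-j)!$ is log-concave with no internal zeros. By (1), $j!\,N_j$ is the product of this sequence and
$$
w_j=\frac{(D-2j)!}{(\nu-j)!\,(d_1-j)!\,(d_2-j)!},\qquad 0\le j\le d_1 .
$$
For $j<d_1$, write $\xi=d_1-j\ge1$ and $\eta=d_2-j\ge1$. Then
$$
\frac{w_j}{w_{j+1}}=\frac{(\xi+\eta)(\xi+\eta-1)}{(\nu-j)\,\xi\eta}=
\begin{cases}
2-2\left(1-\dfrac1\xi\right)\left(1-\dfrac1\eta\right), & D\text{ even},\\[3mm]
\dfrac2\xi+\dfrac2\eta, & D\text{ odd}.
\end{cases}
$$
Both expressions are nondecreasing in $j$. Thus $w_j$ is log-concave, and so is the product.

(b) From (1) and (2),
$$
\sum_jN_jt^j=[x^{d_1}]\sum_jg_j(tx)^j(1+x)^{D-2j}
=g_rt^r\,[x^{d_1-r}]\,(1+x)^{D-2r-2q}\prod_{i=1}^q\bigl(1+(2+\beta_it)x+x^2\bigr).
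$$
Each quadratic factors as $(1+\rho x)(1+x/\rho)$, where $\rho+1/\rho=2+\beta_it\in H$. The real parts of $\rho$ and $1/\rho$ have the same sign, so both numbers lie in $H$. The last expression therefore equals $g_rt^r\,e_{d_1-r}(\rho_1,\dots,\rho_{D-2r})$ with every $\rho_l\in H$. Since $0\le d_1-r\le D-2r$, it is nonzero. ∎

Let $\Phi$ denote the standard normal distribution function. The next consequences follow by known arguments; see [21] for (i) and [19] for (ii).

**Corollary 1.** *Let $X=X_{uv}$ have mean $\mu$ and variance $\sigma^2$.*

*(i) If $\Pi$ is Poisson with mean $\mu$, then $\mathbb Ef(X)\le\mathbb Ef(\Pi)$ for every convex $f$. In particular,*
$$
\sigma^2\le\mu,\qquad \mathbb P(X=0)\le e^{-\mu},\qquad \mathbb E\,t^X\le e^{\mu(t-1)}\quad(t>0),
$$
*and $\mathbb P(X\ge x)\le e^{-M}(eM/x)^x$ whenever $\mu\le M\le x$ and $M>0$.*

*(ii) $X$ is distributed as a sum of independent variables with values in $\{0,1,2\}$. If $\sigma>0$, then*
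$$
\sup_z\bigl|\mathbb P(X\le\mu+\sigma z)-\Phi(z)\bigr|\le 1.12/\sigma .
$$

*Proof.* (i) We may assume $\mu>0$. By Theorem 1(a), the ratio $\mathbb P(X=j)/\mathbb P(\Pi=j)$ is log-concave. The integers where it exceeds 1 therefore form an interval. Choose an affine function $\ell$ with $f\le\ell$ on this interval and $f\ge\ell$ at the other nonnegative integers. Then
$$
\sum_j\bigl(f(j)-\ell(j)\bigr)\bigl(\mathbb P(X=j)-\mathbb P(\Pi=j)\bigr)\le0,
$$
and $\ell$ contributes nothing because the means agree. Now take $f(j)=j^2$, $\max(1-j,0)$ and $t^j$. The tail bound is Markov's inequality with $t=x/M$.

(ii) By Theorem 1(b), the generating function splits into real linear and quadratic factors with nonnegative coefficients. After normalization, these are generating functions of independent variables $Y_i\in\{0,1,2\}$. The Berry–Esseen inequality with Shevtsova's constant [22] bounds the supremum by $0.56\,\sigma^{-3}\sum_i\mathbb E|Y_i-\mathbb EY_i|^3$, and this sum is at most $2\sigma^2$. ∎

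The Poisson comparison is sharp. Let all $m$ books have two characters, let $u$ and $v$ appear $a$ times each, and let every other character appear once. Direct counting gives
$$
\frac{(j+1)N_{j+1}}{N_j}=\frac{(a-j)^2}{2(m-2a+j+1)} .
$$
If $m\to\infty$ and $a^2/(2m)\to\mu>0$, then $X$ converges to a Poisson variable with mean $\mu$.

The corollary also gives a test that does not require knowing $\mu$. Fix a pair and a number $\theta\in(0,1)$ in advance. Let $X$ be the observed weight of the pair, and let $Y$ be its total weight in $N$ independent exact samples of the null model. Under the null hypothesis,
$$
\mathbb E\bigl[(1+N\theta)^X(1-\theta)^Y\bigr]\le e^{\mu N\theta}e^{-N\mu\theta}=1 .
$$
By Markov's inequality, $\min\{1,(1+N\theta)^{-X}(1-\theta)^{-Y}\}$ is a valid $p$-value. Unlike the usual Monte Carlo $p$-value, it can be exponentially small even for $N=1$.

### 3.3 Groups of characters

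Triangles and teams involve more than two characters. For a set $K$ of $k$ characters, let $T_b\subseteq K$ be the set of its members who appear in book $b$.

We call $\varphi(A)=\prod_{u,b}\varphi_{ub}(A_{ub})$ a *product weight* if all the numbers $\varphi_{ub}(0)$ and $\varphi_{ub}(1)$ are nonnegative. Such a weight can favor, force or forbid individual appearances.

**Theorem 2.** *Let $\delta_k=2^{-k(k+1)}$. For all feasible degree sequences, every set $K$ of $k$ characters and every product weight with $\mathbb E\varphi(A)>0$,*
$$
Z(t)=\mathbb E\Bigl[\varphi(A)\prod_b t_{b,T_b}\Bigr]
$$
*has no zero in the complex polydisc $\Omega=\{t:|t_{b,T}-1|<\delta_k\text{ for all }b\text{ and }T\subseteq K\}$.*

*Proof.* We have $Z(1)>0$. By Hurwitz's theorem it is therefore enough to treat strictly positive weights, so we may take $\varphi(A)=\prod\lambda_{ub}^{A_{ub}}$ with $\lambda_{ub}>0$. With the weighted numbers $R(\alpha)$ of Lemma 2, define
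$$
P(x;t)=\sum_\alpha R(\alpha)\prod_b\Bigl(\sum_{|T|=\alpha_b}t_{b,T}\prod_{u\in T}\lambda_{ub}x_u\Bigr).
$$
This polynomial is homogeneous in $x=(x_1,\dots,x_k)$. Its coefficient of $x_1^{d_1}\cdots x_k^{d_k}$ is a positive multiple of $Z(t)$. Put
$$
\Gamma(\eta)=\{z\ne0:|\arg z|<\pi/2-\eta\},\qquad \gamma=\pi/2^{k+1}.
$$

*Step 1: $P$ has no zero in $\Gamma(\gamma)^k\times\Omega$.* Fix a point of this set and a book $b$. Write $x'_u=\lambda_{ub}x_u$ and
$$
F_b(z)=\sum_{T\subseteq K}t_{b,T}\,z^{k-|T|}\prod_{u\in T}x'_u .
$$
If $z\neq0$ and $\operatorname{Re}z\ge0$, the angle between $z$ and $x'_u$ is less than $\pi-\gamma$. Projecting on their bisector gives
$$
|z+x'_u|\ge\sin(\gamma/2)\,(|z|+|x'_u|)\ge2^{-k-1}(|z|+|x'_u|),
$$
which also holds for $z=0$. Consequently
$$
\Bigl|F_b(z)-\prod_u(z+x'_u)\Bigr|<\delta_k\prod_u(|z|+|x'_u|)\le\Bigl|\prod_u(z+x'_u)\Bigr| .
$$
So $F_b$ has no zero with $\operatorname{Re}z\ge0$, and $F_b(z)=t_{b,\emptyset}\prod_{i=1}^k(z+y_{bi})$ with all $y_{bi}\in H$. Comparing coefficients, the factor of book $b$ in the definition of $P$ equals $t_{b,\emptyset}\,e_{\alpha_b}(y_{b1},\dots,y_{bk})$. Hence
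$$
P(x;t)=Q(y)\prod_bt_{b,\emptyset},
$$
which is nonzero by Lemma 2.

*Step 2: fixing the degrees.* Suppose that a polynomial homogeneous in $x_1,\dots,x_i$ has no zero in $\Gamma(\eta)^i\times\Omega$, where $i\ge2$ and $\eta\le\pi/8$. If $x_1,\dots,x_{i-1}\in\Gamma(2\eta)$ and $x_i\in H$, their arguments differ pairwise by less than $\pi-2\eta$. A common rotation moves them all into $\Gamma(\eta)$, so by homogeneity the polynomial does not vanish there. By Lemma 1, its coefficient of $x_i^{d_i}$ is identically zero or has no zero in $\Gamma(2\eta)^{i-1}\times\Omega$.

Starting from $P$ and $\eta=\gamma$, apply this for $i=k,k-1,\dots,2$. None of the coefficients extracted is identically zero, because $Z(1)>0$. We end with a positive multiple of $Z(t)x_1^{d_1}$ that has no zero in $\Gamma(\pi/4)\times\Omega$. ∎

This controls every statistic of the group that is added up book by book.

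**Theorem 3.** *Let $S=\sum_bf_b(T_b)$, where the $f_b$ are real functions with $|f_b|\le1$. Suppose that $\sigma^2=\operatorname{Var}S>0$, and put $V=\sum_b\mathbb E|f_b(T_b)-\mathbb Ef_b(T_b)|$. There are constants $c_k,C_k>0$, depending only on $k$, such that $\sigma^2\le C_kV$ and*
$$
\mathbb P(|S-\mathbb ES|\ge x)\le2\exp\bigl(-c_k\min(x^2/V,\,x)\bigr)\qquad(x\geq0),
$$
$$
\sup_z\bigl|\mathbb P(S\le\mathbb ES+\sigma z)-\Phi(z)\bigr|\le C_kV/\sigma^3 .
$$
*If every $f_b$ takes values in $\{0,1\}$ and $f_b(\emptyset)=0$, the supremum is also at most $C_k\log(D+1)/\sigma$.*

*Proof.* Center each $f_b(T_b)$, so that now $|f_b|\le2$, and let $\rho=\delta_k/4$. For complex $|w|<\rho$, the numbers $t_{b,T}=e^{wf_b(T)}$ define a point of $\Omega$. By Theorem 2, the functions
$$
\Lambda(w)=\log\mathbb Ee^{wS},\qquad \mathbb P_w(\mathcal E)=\frac{\mathbb E[1_{\mathcal E}e^{wS}]}{\mathbb Ee^{wS}}
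$$
are holomorphic in this disc, where we choose $\Lambda(0)=0$.

Let $\mathcal E$ be an event of positive probability that prescribes some entries of $A$. Split it into $\mathcal E_0$ and $\mathcal E_1$ according to one more entry, and suppose both parts have positive probability. Theorem 2, with suitable product weights, shows that $\mathbb P_w(\mathcal E_0)$, $\mathbb P_w(\mathcal E_1)$ and $\mathbb P_w(\mathcal E_0)+\lambda\mathbb P_w(\mathcal E_1)$ are nonzero for all $\lambda>0$. Thus the odds
$$
\omega(w)=\mathbb P_w(\mathcal E_1)/\mathbb P_w(\mathcal E_0)
$$
avoid $(-\infty,0]$. The function $\zeta(w)=\log(\omega(w)/\omega(0))$ then satisfies $|\operatorname{Im}\zeta|<\pi$ and $\zeta(0)=0$. The Schwarz lemma, applied to $\tanh(\zeta/4)$, gives
$$
|\zeta(w)|\le4\operatorname{artanh}(|w|/\rho).
$$
For $|w|\le\rho/20$, the conditional probabilities $1/(1+\omega)$ and $\omega/(1+\omega)$ are therefore $1+O(|w|/\rho)$ times their values at $w=0$. If instead one of the two parts has probability zero, the conditional probabilities do not depend on $w$.

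Revealing the $k$ entries that determine $T_b$ one at a time, we obtain
$$
\mathbb P_w(T_b=T)=\bigl(1+O_k(|w|)\bigr)\,\mathbb P(T_b=T).
$$
Since $\Lambda'(w)=\sum_{b,T}f_b(T)\,\mathbb P_w(T_b=T)$ and the $f_b$ are centered, $|\Lambda'(w)|=O_k(V|w|)$. Hence
$$
|\Lambda(w)|=O_k(V|w|^2)\qquad(|w|\le\rho/20).
$$
Chernoff's method now gives the tail bound. Cauchy's estimates give $\sigma^2=O_k(V)$ and
$$
\Lambda(w)=\sigma^2w^2/2+O_k(V|w|^3)\qquad(|w|\le\rho/40).
$$
Take $w=i\xi/\sigma$ with $\xi$ real and $|\xi|\le c_k\sigma^3/V$, for small enough $c_k$. The characteristic function of $S/\sigma$ at $\xi$ then differs from $e^{-\xi^2/2}$ by $O_k(V\sigma^{-3}|\xi|^3e^{-\xi^2/4})$. Esseen's smoothing inequality yields the second bound.

For the last claim we use a theorem of Michelen and Sahasrabudhe [20]. It says that if a variable in $\{0,\dots,N\}$ has standard deviation $\sigma$ and its generating function has no root within distance $\delta$ of 1, then the supremum above is $O(\log N/(\delta\sigma))$. Here the uncentered $S$ lies in $\{0,\dots,D\}$, and Theorem 2 allows $\delta=\delta_k$. ∎

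For example, if $S$ counts the books in which the whole group appears, then $V\le2\,\mathbb ES$. The number of meetings of a trio, or of the Fantastic Four, is thus concentrated on the scale of the square root of its mean. The proof works equally well after reweighting the null model by a product weight, for instance one that forbids a character to appear before being created.

### 3.4 Basic data

To apply Corollary 1 without sampling, we need to bound $\mu_{uv}$ in terms of the degrees. Let $*$ denote a character with $d_*=\Delta$.

**Lemma 4.** *(a) The probability $p_{ub}$ is nondecreasing in $d_u$ for fixed $b$, and in $s_b$ for fixed $u$. (b) The ratio $p_{*b}/s_b$ is nonincreasing in $s_b$.*

*Proof.* (a) We use the observation behind the Curveball algorithm [23]. Given all rows except $u$ and $v$, the books containing exactly one of them are determined. These books are divided uniformly at random into $d_u-X_{uv}$ for $u$ and $d_v-X_{uv}$ for $v$. If $d_u\ge d_v$, each of them goes to $u$ with probability at least $1/2$. The same argument applies to columns.

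(b) Let $s_b>s_c$, and put $r_w=A_{wb}+A_{wc}$. Let $J$ and $I$ be the numbers of characters with $r_w=2$ and $r_w=1$, respectively. Then $s_b+s_c=I+2J$ and $I\ge1$. Conditioning on the other columns gives
$$
p_{*b}-p_{*c}=(s_b-s_c)\,\theta,\qquad\text{where }\theta=\mathbb E\bigl[1_{\{r_*=1\}}/I\bigr].
$$
For each $w\ne*$ we have
$$
\mathbb E\bigl[1_{\{r_*=1,\,r_w=2\}}/I\bigr]\le\mathbb E\bigl[1_{\{r_*=2,\,r_w=1\}}/I\bigr].
$$
To see this, condition on all rows except $*$ and $w$, which fixes $r_*+r_w$. If this sum is 3, then $I$ is fixed too, and exactly one of the books $b,c$ contains just one of the two characters. That book goes to $*$ with probability at least $1/2$.

Summing over $w$ gives $\mathbb E[J\,1_{\{r_*=1\}}/I]\le\mathbb P(r_*=2)$. Therefore
$$
(s_b+s_c)\theta\le\mathbb P(r_*=1)+2\,\mathbb P(r_*=2)=p_{*b}+p_{*c}.
$$
Multiplying by $s_b-s_c$ and rearranging yields $s_c\,p_{*b}\le s_b\,p_{*c}$. ∎

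**Proposition 1.** *For all feasible degree sequences and all $u\neq v$,*
$$
\mu_{uv}\le\frac{\Delta^2}{L^2}\sum_bs_b^2 .
$$

*Proof.* By Lemmas 3 and 4(a),
$$
\mathbb P(A_{ub}=A_{vb}=1)\le\Bigl(\frac{p_{ub}+p_{vb}}2\Bigr)^2\le p_{*b}^2 .
$$
Put $q_b=\Delta s_b/L$. The differences $q_b-p_{*b}$ sum to zero. By Lemma 4(b), as $s_b$ grows they are first nonpositive and then nonnegative. Since $q_b+p_{*b}$ is nondecreasing in $s_b$, we get $\sum_b(q_b-p_{*b})(q_b+p_{*b})\ge0$. Thus $\mu_{uv}\le\sum_bp_{*b}^2\le\sum_bq_b^2$. ∎

**Corollary 2.** *For any degree sequences consistent with Table 1,*
$$
\mathbb P\Bigl(\max_{u\ne v}X_{uv}\ge744\Bigr)<10^{-68}.
$$

*Proof.* Proposition 1 gives $\mu_{uv}\le(1625/96662)^2\cdot1\,236\,202<350$. By Corollary 1,
$$
\mathbb P(X_{uv}\ge744)\le\exp\bigl(394-744\log(744/350)\bigr)<e^{-167}.
$$
At most $\lfloor96662/744\rfloor=129$ characters have 744 or more appearances. So at most $8256$ pairs can reach this weight, and $8256\,e^{-167}<10^{-68}$. ∎

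The Thing and the Human Torch do share 744 books, so the null model is rejected at this level. The bound already allows for the pair having been chosen after seeing the data.

Corollary 1 and Markov's inequality also control the expected number of links:
$$
\sum_{u<v}\bigl(1-e^{-\mu_{uv}}\bigr)\le\mathbb E[\text{links}]\le\sum_{u<v}\min(1,\mu_{uv}). \tag{3}
$$
The two sides differ by a factor of at most $e/(e-1)<1.59$, for all degree sequences.

The null prediction of 569 770 links in [1] is the untruncated sum $\sum_{u<v}\mu_{uv}$. The truncation does take effect for Marvel. By Lemma 4(a) and Chebyshev's sum inequality, Spider-Man's expected number of collaborations is
$$
\sum_bp_{*b}(s_b-1)\ge\Delta(L/m-1)>10\,500,
$$
while he has only 6 485 possible partners.

### 3.5 Clustering

Let $k_v$ be the number of neighbors of $v$, and let $C_v$ be the fraction of pairs of these neighbors that are linked, with $C_v=0$ if $k_v<2$. The clustering coefficient defined in [1] is the average $C$ of the $C_v$. Like Guillaume and Latapy [24], we bound it by dividing neighborhoods into cliques. Lemmas 3 and 4 let us do so for every degree sequence.

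**Proposition 2.** *Let $h\ge2$ be an integer, and suppose that a fraction at least $q$ of the books have more than $h$ characters. A character $v$ with $d$ appearances satisfies*
$$
\mathbb EC_v\ge\frac{1-(1-q)^d}{\psi(d)},\qquad\text{where }\psi(d)=\frac{3d-1}2+\frac{d(d-1)}{h(h-1)} .
$$

*Proof.* Call a book large if it has more than $h$ characters. The number of large books containing $v$ is a sum of $d$ independent Bernoulli variables by Lemma 3, and its mean is at least $qd$ by Lemma 4(a). By the inequality of arithmetic and geometric means, it is zero with probability at most $(1-q)^d$.

Suppose it is positive. List the books of $v$ with a large one first, and assign each neighbor to the first book it shares with $v$. This divides the neighbors into cliques of sizes $n_1\ge h$ and $n_2,\dots,n_d\ge0$. Put
$$
y_i=\max(n_i-1,0),\qquad Y=\sum_iy_i,\qquad U=\sum_iy_i(y_i+1).
$$
At least $U/2$ pairs of neighbors are linked. Moreover $U\ge h(h-1)$, $U\ge2Y$, $k_v\le Y+d$, and $Y^2\le d(U-Y)$ by the Cauchy–Schwarz inequality. Hence
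$$
k_v(k_v-1)\le Y^2+(2d-1)Y+d(d-1)\le dU+(d-1)Y+d(d-1)\le U\psi(d),
$$
so that $C_v\ge1/\psi(d)$. ∎

**Corollary 3.** *For any degree sequences consistent with Table 1, $\mathbb EC>0.022$.*

*Proof.* The book sizes have mean above $7.468$ and variance below $39.74$. By Cantelli's inequality, the fraction of books with at most 4 characters is at most $39.74/(39.74+3.468^2)<0.77$. We may therefore take $h=4$ and $q=0.23$, so that $\psi(d)=(d^2+17d-6)/12$. Put $F(d)=(1-0.77^d)/\psi(d)$.

Both roots of $\psi$ are real and less than 1, so $1/\psi$ is convex on $[1,\infty)$. It lies above its tangent at $d=15$,
$$
\tau(d)=\frac1{39.5}-\frac{47}{12\cdot39.5^2}\,(d-15).
$$
For $d\ge8$ we have $1-0.77^d>0.87$, and hence $F(d)\ge0.87\,\tau(d)$.

The function $F$ is decreasing, being the product of the decreasing positive functions $(1-0.77^d)/d$ and $12/(d+17-6/d)$. So for $1\le d\le8$,
$$
F(d)\ge F(8)>0.054>0.87\,\tau(1)\ge0.87\,\tau(d).
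$$
Averaging over the characters and using $L/n<15$ gives $\mathbb EC\ge0.87/39.5>0.022$. ∎

In [1], a measured $C=0.012$ is compared with a null value of $0.0066$. The latter comes from a formula in [3] for a different quantity, the fraction of connected triples that are closed. For the coefficient actually defined in [1], the null expectation is more than three times $0.0066$ and exceeds the reported measurement. These figures therefore do not show that the Marvel Universe is twice as clustered as its null model. We make no claim about the measurement itself.

**Table 2.** Summary of results for the null model.

| Quantity | Treatment in [1] | Proved here |
|---|---|---|
| Weight of a pair | repetitions neglected | ultra-log-concave; within $1.12/\sigma$ of normal |
| Statistics of $k$ characters | not considered | concentration and normal approximation |
| Expected number of links | 569 770 | the bounds (3) |
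| Departure from randomness | no significance level | $p<10^{-68}$ |
| Clustering coefficient | 0.0066 | $\mathbb EC>0.022$ |

## 4 Conclusions

Fixing both degree sequences makes the appearances of different characters dependent, and prolific characters put a network beyond the reach of tree-like formulas. We have shown that the weights nevertheless have a simple form. For all degrees, each weight is dominated in convex order by a Poisson variable of the same mean and is a sum of small independent contributions. Statistics of fixed groups are concentrated and satisfy a central limit theorem.

For the Marvel Universe, these results prove that the degrees alone cannot account for its closest partnerships. They also show that its null model is more clustered than was reported.

Several questions remain. We have bounded the means $\mu_{uv}$ but have not given a formula for them. Our constants for groups deteriorate quickly with $k$, and we have not treated the fluctuations of global quantities such as $C$. Finally, we do not know whether all the zeros in Theorem 1(b) are real, which would make every weight a sum of independent Bernoulli variables.
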